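\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\SL}{\mathrm{SL}}
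\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lra}{\longrightarrow}

\title{Higher cocycle rigidity for arithmetic actions on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An arithmetic group of integer matrices acts on a torus, and hence on its smooth functions and tensor fields. We prove that, for an ergodic action of this kind, every smooth cocycle of degree less than the real rank is cohomologous to a constant one. This is the analogue for lattices of the theorem of A.~Katok and S.~Katok on abelian actions, and it extends to higher degrees the infinitesimal rigidity theorems of Lewis and Hurder for these actions. The range of degrees is optimal for $\SL_n(\bZ)$. The proof combines reduction theory with a vanishing theorem for rapidly decreasing cochains. As a corollary, we compute the stable cohomology of the mapping class group with coefficients in the smooth functions on the Jacobian torus.
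\end{abstract}

\maketitle

\section{Introduction}

Let $\bG \subset \SL_N$ be a connected semisimple algebraic group which is defined and almost simple over $\bQ$, and which fixes no non-zero vector of $\bQ^N$. Let $r$ be its real rank, and let $\Gamma \subset \bG(\bZ)$ be a subgroup of finite index. By an \emph{affine action} of $\Gamma$ on the torus $\bT = \bR^N/\bZ^N$ we mean an action in which each $\gamma \in \Gamma$ acts by an affine map with linear part $\gamma$. The basic example is the linear action of $\SL_n(\bZ)$ on $\bT^n$, for which $r=n-1$.

The groups $H^k(\Gamma; C^\infty(\bT)\otimes V)$, for finite-dimensional representations $V$, are the linear invariants of such an action. They include the cohomology with coefficients in smooth vector fields, differential forms and all other tensor fields. The group $H^1$ has been studied at length. Following Zimmer \cite{Zimmer}, its vanishing for vector fields is called infinitesimal rigidity. This was proved by Lewis \cite{Lewis} for $\SL_n(\bZ)$ with $n \geq 7$, and by Hurder \cite{Hurder} for a large class of hyperbolic actions. See \cite{KS} and \cite{FM} for the related theorems on cocycle rigidity and local rigidity.

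In higher degrees there are vanishing theorems for finite-dimensional coefficients, due to Borel \cite{Borel2, Borel3}. There are also vanishing theorems for unitary coefficients such as $L^2(\bT)$, due to Borel--Wallach \cite{BW} and Bader--Sauer \cite{BS}. For smooth coefficients, A.~Katok and S.~Katok \cite{KK1, KK2} showed that the cohomology of a $\bZ^r$-action by ergodic toral automorphisms reduces to constants in degrees $1 \leq k<r$. We know of no corresponding result for a lattice in any degree $k \geq 2$. The unitary theory does not give one: it provides an $L^2$ primitive of a smooth cocycle, and in degrees $k\geq 2$ the primitive is far from unique and need not be smooth.

We solve this problem in all degrees below the rank.

\begin{MainThm}\label{thm:A}
For every affine action of $\Gamma$ on $\bT$ and every finite-dimensional complex representation $V$ of $\Gamma$, the inclusion of the constant functions induces an isomorphism
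$$H^k(\Gamma; V) \lra H^k(\Gamma; C^\infty(\bT) \otimes V)$$
for all $k < r$.
\end{MainThm}

No hyperbolicity is assumed, $\Gamma$ may be uniform or not, and $\bG(\bR)$ may have compact factors or factors of rank one. The source of the map is described by Borel's theorems. For instance, if $n$ is large compared with the degree, then $H^*(\SL_n(\bZ); C^\infty(\bT^n))$ is an exterior algebra on classes of degrees $5, 9, 13, \ldots$, and the cohomology with coefficients in smooth vector fields vanishes.

The bound on the degree cannot be improved in general.

\begin{MainThm}\label{thm:B}
Let $n \geq 2$ and let $\Gamma \subset \SL_n(\bZ)$ have finite index. For the linear action, the vector space $H^{n-1}(\Gamma; C^\infty(\bT^n))$ is infinite-dimensional.
\end{MainThm}

Because $V$ is arbitrary, Theorem \ref{thm:A} also applies to certain extensions of arithmetic groups. The mapping class group $\Mod_g$ of a closed oriented surface $\Sigma_g$ acts on the torus $J_g = \Hom(\pi_1\Sigma_g, \mathrm{U}(1))$. Andersen and Villemoes \cite{AV} proved that $H^1(\Mod_g; C^\infty(J_g))=0$ for $g \geq 3$.

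\begin{MainThm}\label{thm:C}
For every finite-dimensional complex representation $V$ of $\Sp_{2g}(\bZ)$, the map
$$H^k(\Mod_g; V) \lra H^k(\Mod_g; C^\infty(J_g) \otimes V)$$
is an isomorphism for $k \leq g-2$.
\end{MainThm}

By the Madsen--Weiss theorem \cite{MW}, it follows that $H^*(\Mod_g; C^\infty(J_g))$ is the polynomial algebra $\bC[\kappa_1, \kappa_2, \ldots]$ in a range of degrees which tends to infinity with $g$.

\begin{remark}
By the arithmeticity and superrigidity theorems of Margulis \cite{Margulis}, every ergodic action of an irreducible higher rank lattice by automorphisms of a torus has the form considered here, after passing to a subgroup of finite index. Our proof uses Fourier series. It does not treat actions on other homogeneous spaces, and we make no claim about them.
\end{remark}

\subsection{Overview of the proof}

The proof of Theorem \ref{thm:A} has three ingredients:
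\begin{enumerate}[(i)]
\item A vanishing theorem for cochains which decay rapidly with respect to a partially convex function.
\item The convexity of norm functions on a symmetric space, as in the work of Kempf and Ness \cite{KN}.
\item The reduction theory of arithmetic groups \cite{Borel1}.
\end{enumerate}

Let $X$ be the symmetric space of $\bG(\bR)$ and let $\Lambda$ be the character lattice of $\bT$. Fourier series identify the smooth functions of mean zero with the rapidly decreasing functions on $\Lambda \setminus 0$. Their cohomology is therefore computed by cochains on a covering space of a compact core of $\Gamma \backslash X$, whose sheets are indexed by $\Lambda \setminus 0$. The cochains are required to decay faster than every exponential of a height function $f$, which measures the size of a character $v$ at a point $x \in X$.

The Hessian of $f$ has at least $r$ positive eigenvalues. A chain of dimension less than $r$ can therefore be pushed towards larger values of $f$, where the cochains are small. Since the covering has infinitely many components, this must be done with uniform estimates. We do so by averaging finitely many small deformations. The result is an operator which is homotopic to the identity and which contracts a weighted norm. When $\Gamma$ is not uniform we must also keep the deformations inside the compact core. This is possible because the boundary of the core is concave in the directions of a unipotent radical, and there are at least $r$ of these.

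The use of partial convexity goes back to Andreotti and Grauert \cite{AG}, and the use of exponential weights to Witten \cite{Witten}. Pushing chains up a height function is the method of Bieri and Renz \cite{BR}. Averaging over flows to kill homology was used by Lawson and Simons \cite{LS} and by Elworthy and Rosenberg \cite{ElR}. We prove the version that we need from scratch.

\subsection{Structure of the paper}

Section \ref{sec:vanishing} contains the vanishing theorem, and does not involve arithmetic groups. In Section \ref{sec:heights} we construct the height function, and in Section \ref{sec:reduction} the compact core. Theorems \ref{thm:A} and \ref{thm:C} are proved in Section \ref{sec:final}. In Section \ref{sec:sharp} we prove Theorem \ref{thm:B}.

\section{A vanishing theorem for rapidly decreasing cochains}\label{sec:vanishing}

Let $B$ be a compact Riemannian manifold, possibly with boundary, and let $Y \to B$ be a covering space, not necessarily connected. Let $\cV$ be the tensor product of a flat unitary line bundle on $Y$ with the pullback of a flat complex vector bundle on $B$. We choose any Hermitian metric on the latter bundle, and so obtain a metric on $\cV$.

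\begin{definition}\label{def:admissible}
A smooth function $f : Y \to [0,\infty)$ is \emph{$r$-admissible} if there is a $\rho>0$ such that:
\begin{enumerate}[(i)]
\item $f$ is proper, and $df$ and each of its covariant derivatives is bounded;
\item at every point, $\Hess f$ has at least $r$ eigenvalues which are $\geq \rho$;
\item $df(\nu) \geq \rho$ along $\partial Y$, where $\nu$ is the inward unit normal.
\end{enumerate}
\end{definition}

Fix such a function. Choose a smooth triangulation of $B$ and lift it to $Y$. For a simplicial cochain $c$ with coefficients in $\cV$, put
$$\|c\|_s = \sup_\sigma e^{s f(y_\sigma)} |c(\sigma)|,$$
where $y_\sigma$ is the barycentre of $\sigma$ and $c(\sigma) \in \cV_{y_\sigma}$. The cochains with $\|c\|_s<\infty$ form a complex $C^*_s$ of Banach spaces with bounded differential $\delta$. We write $C^*_\infty = \bigcap_{s>0} C_s^*$. The goal of this section is the following.

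\begin{theorem}\label{thm:vanishing}
If $f$ is $r$-admissible, then $H^k(C^*_\infty)=0$ for $k<r$.
\end{theorem}

\subsection{A contracting operator}

For a $\cV$-valued $k$-form $\omega$ on $Y$, put
$$\|\omega\|_s = \sup e^{sf(y)} |\langle \omega_y(\xi), e\rangle|.$$
The supremum is over $y \in Y$, unit decomposable $k$-vectors $\xi \in \wedge^k T_yY$, and unit vectors $e \in \cV_y^*$.

\begin{lemma}\label{lem:contraction}
For every sufficiently large $s$ there are operators $\Psi$ and $K$ on smooth $\cV$-valued forms, of degrees $0$ and $-1$, such that
$$1 - \Psi = dK + Kd,$$
the operator $K$ is bounded for $\|\cdot\|_s$, and $\Psi$ has norm less than $1$ on $k$-forms for each $k<r$.
\end{lemma}

\begin{proof}
\emph{The vector fields.} Regard $L = \Hess f$ as a self-adjoint endomorphism of $TY$. Choose a smooth function $b : \bR \to [0,\infty)$ which vanishes on $(-\infty,0]$ and satisfies $tb(t)^2 \leq 1$, with equality for $t \geq \rho$. By conditions (i) and (iii), there is a collar of $\partial B$ over which $|df| \geq \rho/2$. Let $\eta : B \to [0,1]$ be a smooth function which vanishes near $\partial B$ and equals $1$ outside this collar. Using a partition of unity, choose vector fields $e_1, \ldots, e_m$ on $B$ with $\sum_i \langle e_i, \cdot\rangle e_i = \mathrm{id}$. Lift all of these to $Y$, and put
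$$U_i = \eta\, b(L) e_i, \qquad A = \eta^2 b(L)^2.$$
These are smooth and have bounded derivatives, and $\sum_i \langle U_i, \cdot\rangle U_i = A$.

The endomorphism $AL$ is self-adjoint, with eigenvalues in $[0,1]$. Where $\eta=1$, at least $r$ of these eigenvalues are equal to $1$. For a decomposable $k$-vector $\xi$ and an endomorphism $M$, write $\tr_\xi M = \sum_a \langle M\epsilon_a, \epsilon_a\rangle$, where $(\epsilon_a)$ is an orthonormal basis of the plane of $\xi$. For $k<r$ we then have
\begin{equation}\label{eq:gap}
\tr (AL) - \tr_\xi(AL) \geq \begin{cases} 1 & \text{where } \eta = 1,\\ 0 & \text{everywhere.}\end{cases}
\end{equation}
Fix $\varepsilon>0$ with $\varepsilon r \sup\|L\| \leq 1/2$, and put
$$Z = s(A+\varepsilon)\nabla f.$$
The $U_i$ are bounded and vanish near $\partial Y$, so their flows are complete. The field $Z$ is bounded and points inwards along $\partial Y$, so its flow is defined for all positive times.

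\emph{The infinitesimal estimate.} Fix $k<r$. Let $\mathcal{P} \to Y$ be the bundle of pairs $(\xi,e)$, where $\xi$ is a non-zero decomposable $k$-vector and $e \in \cV^*$ is non-zero. Each vector field $U$ on $Y$ lifts to $\mathcal{P}$, by means of the derivative of its flow and the flat connection. We denote the lift by the same letter. Define functions on $\mathcal{P}$ by
$$j = \log|\xi| + \log|e|, \qquad J = -sf + j, \qquad u = e^J.$$
We have $Uj = \tr_\xi(\nabla U) + O(|U|)$. Iterated derivatives of $j$ along vector fields with bounded derivatives are bounded. Hence, with implied constants independent of $s$,
\begin{align*}
\textstyle\sum_i (U_iJ)^2 &= s^2 \langle A \nabla f, \nabla f\rangle + O(1+s|df|),\\
\textstyle\sum_i U_i^2J &= -s \tr(AL) + O(1+s|df|),\\
ZJ &= -s^2\langle (A+\varepsilon)\nabla f, \nabla f\rangle + s \tr_\xi\big((A+\varepsilon)L\big) + O(s|df|).
\end{align*}
Put $\mathcal{L} = \sum_i U_i^2 + Z$. Then $\mathcal{L}u/u$ is the sum of these three expressions. The terms $s^2\langle A\nabla f, \nabla f\rangle$ cancel, and the error is at most $\frac{\varepsilon}{2}s^2|df|^2 + C$ for a constant $C$ independent of $s$. So
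$$\frac{\mathcal{L}u}{u} \leq -\frac{\varepsilon}{2}s^2|df|^2 - s\big(\tr(AL) - \tr_\xi(AL)\big) + \frac{s}{2} + C.$$
By \eqref{eq:gap}, the right-hand side is at most $-s/2+C$ where $\eta=1$, and at most $-\varepsilon\rho^2s^2/8 + s/2+C$ elsewhere. Thus for all sufficiently large $s$ we have
\begin{equation}\label{eq:Lu}
\mathcal{L}u \leq -u.
\end{equation}

\emph{The operators.} Fix such an $s$. For $\tau>0$, let $g_i^\pm : Y \to Y$ be the flow of $U_i$ for time $\pm\sqrt{2m\tau}$, followed by the flow of $Z$ for time $\tau$. These maps lift to $\mathcal{P}$. The iterated derivatives of $u$ along $U_i$ and $Z$ are bounded by constant multiples of $u$. So Taylor's formula and \eqref{eq:Lu} give, uniformly on $\mathcal{P}$,
$$\frac{1}{2m}\sum_{i,\pm} u \circ g_i^\pm = u + \tau \mathcal{L}u + O(\tau^{3/2})\,u \leq (1-\tau/2)\,u$$
once $\tau$ is small enough. Choose $\tau$ so that this holds for every $k<r$.

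Let $\Psi$ be the average of the $2m$ pullback operators $(g_i^\pm)^*$, where $\cV$ is identified along flow lines by parallel transport. At every point of $\mathcal{P}$ we have $|\langle\omega(\xi), e\rangle| \leq \|\omega\|_s\, u$. Therefore $\|\Psi\omega\|_s \leq (1-\tau/2)\|\omega\|_s$ for $k$-forms with $k<r$.

Finally, the flows give a homotopy from each $g_i^\pm$ to the identity. Let $K$ be the average of the associated homotopy operators. The homotopies have bounded first derivatives and tracks of bounded length, along which $f$ and the metric on $\cV$ vary by a bounded amount. Hence $K$ is bounded for $\|\cdot\|_s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vanishing}}

We first show that $H^k(C_s^*)=0$ for $k<r$ and all large $s$. Let $I$ denote integration of forms over simplices. Let $W$ be Whitney's map from cochains to smooth forms, defined by a smooth partition of unity on $B$ subordinate to the open stars of the vertices \cite[Chapter IV]{Whitney}. Both are cochain maps, and $IW=1$. They are local and are lifted from $B$, so they are bounded for $\|\cdot\|_s$.

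Let $c \in C_s^k$ be a cocycle. The forms $\Psi^iWc$ are closed, so Lemma \ref{lem:contraction} gives
$$c = I\Psi^nWc + \delta \sum_{i<n} IK\Psi^iWc.$$
As $n \to \infty$, the first term tends to zero and the sum converges in $C_s^{k-1}$. So $c$ is a coboundary in $C^*_s$. If $k=0$, this says that $c=0$.

Now let $c \in C^k_\infty$ be a cocycle with $1 \leq k<r$. For all large integers $s$ we choose, inductively, elements $b_s \in C_s^{k-1}$ with
$$\delta b_s=c, \qquad \|b_{s+1}-b_s\|_{s-1} \leq 2^{-s}.$$
Given $b_s$, take any $b' \in C^{k-1}_{s+1}$ with $\delta b'=c$. Then $b'-b_s$ is a cocycle in $C_s^{k-1}$, so it equals $\delta a$ for some $a \in C_s^{k-2}$. (If $k=1$, then $a=0$.) Since $f$ is proper, $a$ can be approximated arbitrarily well in the norm $\|\cdot\|_{s-1}$ by a finitely supported cochain $a'$. Put $b_{s+1} = b' - \delta a'$ for a sufficiently good approximation.

The norms increase with $s$, so the $b_s$ converge in each of them. The limit is an element $b \in C_\infty^{k-1}$ with $\delta b = c$. \qed

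\section{Height functions on the symmetric space}\label{sec:heights}

In this section we attach to each non-trivial character of $\bT$ a function on the symmetric space. It will measure the size of the character, and will have enough convexity for Theorem \ref{thm:vanishing}.

\subsection{Norm functions}

Let $G = \bG(\bR)^\circ$, with Lie algebra $\fg$ and symmetric space $X$. A point $x \in X$ determines a connected maximal compact subgroup $K_x$, a Cartan involution $\theta_x$, and a decomposition $\fg = \fk_x \oplus \fp_x$ with $\fp_x = T_xX$. Fix a base point $x_0$.

Every finite-dimensional real representation $F$ of $G$ has an inner product for which $K_{x_0}$ acts orthogonally and $\fp_{x_0}$ acts by self-adjoint operators. For $0 \neq u \in F$, put
$$|u|_{gx_0} = |g^{-1}u|, \qquad \phi_u(x) = \log |u|_x.$$
Then $\phi_{gu}(gx) = \phi_u(x)$. Up to an additive constant, $\phi_u$ depends only on the point $[u]$ of the compact space $\bP(F)$. So $d\phi_u$ and each of its covariant derivatives is bounded, uniformly in $u$ and $x$.

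If $|u|_x=1$ and $H \in \fp_x$, then differentiating $\log|e^{-tH}u|_x$ twice gives
\begin{equation}\label{eq:hess}
\Hess \phi_u(H,H) = 2\big(|Hu|_x^2 - \langle Hu,u\rangle_x^2\big).
\end{equation}
This is non-negative, and it vanishes if and only if $Hu \in \bR u$.

\subsection{The height of a character}

Let $\Lambda$ be the character lattice of $\bT$, and put $E = \Lambda \otimes \bR$. This is the dual of the defining representation of $\bG$, so it has no non-zero fixed vector. Write $\fg = \fg_1 \oplus \cdots \oplus \fg_l$ as a sum of simple ideals. Put $E_i = \fg_iE$, and let $p_i : E \to E_i$ be the projection along the vectors killed by $\fg_i$. It is $G$-equivariant.

\begin{lemma}\label{lem:rank}
Let $0 \neq u_i \in E_i$ for $1 \leq i \leq l$. At every $x \in X$, the Hessian of $\sum_i \phi_{u_i}$ is positive definite on some subspace of dimension $r$.
\end{lemma}

\begin{proof}
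Let $\fa = \bigoplus \fa_i \subset \fp_x$ be a maximal abelian subspace, and let $\mathcal{W} = \prod \mathcal{W}_i$ be its Weyl group. For each $i$, choose an irreducible summand $E_i'$ of $E_i$ in which $u_i$ has a non-zero component $u_i'$. Let $\mu_i$ be the highest restricted weight of $E_i'$. If $\fg_i$ is non-compact, then $\mu_i$ is non-zero on $\fa_i$, because $\fg_i$ acts non-trivially on $E_i'$.

The component of $ku_i'$ of weight $\mu_i$ is an analytic function of $k \in K_x$, and we claim that it is not identically zero. The sum of the other weight spaces is preserved by $\bar{N}A$, where $G = \bar{N}AK_x$ is the Iwasawa decomposition for the negative roots. If this sum contained $K_xu_i'$, it would contain $Gu_i'$, contradicting irreducibility. The same argument applies to each weight in $\mathcal{W}\mu_i$. As $K_x$ is connected, there is a single $k \in K_x$ such that, for all $i$, the vector $ku_i'$ has a non-zero component of every weight in $\mathcal{W}\mu_i$.

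Suppose that $H \in \fa$ has every $ku_i$ as an eigenvector. Then $(w\mu_i - \mu_i)(H)=0$ for all $w \in \mathcal{W}_i$. These differences span $\fa_i^*$, since $\mathcal{W}_i$ acts irreducibly on $\fa_i^*$. So $H=0$. By \eqref{eq:hess}, the Hessian is positive definite on $\mathrm{Ad}(k)^{-1}\fa$.
\end{proof}

\begin{lemma}\label{lem:liouville}
There are constants $c, D>0$ such that $|p_iv| \geq c|v|^{-D}$ for all $i$ and all $v \in \Lambda \setminus 0$.
\end{lemma}

\begin{proof}
Suppose that $p_iv=0$. The annihilator of $v$ in $\fg \otimes \bC$ is defined over $\bQ$ and contains $\fg_i \otimes \bC$, so it contains all Galois conjugates of this ideal. These span $\fg \otimes \bC$, because $\bG$ is almost $\bQ$-simple. Thus $v$ is fixed by $\bG$, and so $v=0$.

The matrix of $p_i$ in a basis of $\Lambda$ has algebraic entries. A non-zero coordinate of $p_iv$ therefore lies in a fixed number field, has bounded denominator, and has all its conjugates of size $O(|v|)$. Its norm to $\bQ$ is bounded away from zero, which gives the inequality.
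\end{proof}

For $v \in \Lambda \setminus 0$ we define the \emph{height function}
$$\Phi_v = (lD+1)\,\phi_v + \sum_{i=1}^l \phi_{p_iv} : X \lra \bR.$$
It satisfies $\Phi_{\gamma v}(\gamma x) = \Phi_v(x)$ for $\gamma \in \Gamma \cap G$. By Lemma \ref{lem:liouville}, for each compact subset of $X$ there is a constant $C$ such that, on that subset,
\begin{equation}\label{eq:compare}
\log|v| - C \leq \Phi_v \leq C \log|v| + C
\end{equation}
for all $v \in \Lambda\setminus 0$.

\section{Application of reduction theory}\label{sec:reduction}

Assume in this section that $\Gamma \subset G$ and that $\Gamma \backslash X$ is not compact, so that $\bG$ has proper parabolic $\bQ$-subgroups. We need an exhaustion function of the kind constructed by Raghunathan \cite{Raghunathan} and Harder \cite{Harder}, together with information about its Hessian.

\begin{proposition}\label{prop:core}
There is a smooth $\Gamma$-invariant function $h : X \to \bR$, proper and bounded below on $\Gamma \backslash X$, and a number $t_0$ with the following property. If $h(x) \geq t_0$, then $dh_x \neq 0$, and $\Hess h$ is negative definite on a subspace $S_x \subset \ker dh_x$ of dimension at least $r$.
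\end{proposition}

Let $\fn_Q$ denote the Lie algebra of the unipotent radical of a parabolic subgroup $Q$. For minimal parabolic $\bQ$-subgroups $Q$, these all have the same dimension $d$. Fix a $\Gamma$-invariant lattice $\fg_\bZ \subset \fg_\bQ$. For each such $Q$, let $w_Q$ be a primitive vector of $\wedge^d \fg_\bZ$ on the line $\wedge^d \fn_Q$. Put
$$\phi_Q = \phi_{w_Q}, \qquad \mathsf{m}(x) = \min_Q |w_Q|_x.$$
The function $\mathsf{m}$ is continuous and $\Gamma$-invariant.

\begin{lemma}\label{lem:short}\mbox{}
\begin{enumerate}[(i)]
\item The function $-\log \mathsf{m}$ is proper and bounded below on $\Gamma \backslash X$.
\item Suppose that $\mathsf{m}(x)$ is sufficiently small. Then there are a proper parabolic $\bQ$-subgroup $P$ and an element $T \in \fg$ such that every $Q$ with $|w_Q|_x \leq 2\mathsf{m}(x)$ satisfies
$$\fn_P \subset \fn_Q \qquad\text{and}\qquad Tw_Q = w_Q.$$
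\end{enumerate}
\end{lemma}

\begin{proof}
We use the following form of reduction theory \cite[\S\S 12, 13]{Borel1}. The space $X$ is covered by the $\Gamma$-translates of finitely many Siegel sets $\Omega A_t x_1$. Here $x_1 \in X$, and $A$ is the identity component of the real points of a maximal $\bQ$-split torus in a minimal parabolic $\bQ$-subgroup $Q_0$. The set $A_t$ consists of those $a \in A$ with $a^\alpha \geq t$ for every simple $\bQ$-root $\alpha$. The set $\Omega \subset Q_0(\bR)$ is compact, and $\bigcup_{a \in A_t}a^{-1}\Omega a$ is bounded.

We may therefore assume that $x = \omega a x_1$ lies in one of these sets. Then $|u|_x \asymp |a^{-1}u|$ for $u \in \wedge^d\fg$, with uniform constants.

Let $\lambda$ be the weight of $w_{Q_0}$. It is the sum of the positive roots, counted with multiplicity, so it is a combination of all the simple roots with positive coefficients. Every weight of $A$ on $\wedge^d\fg$ has the form $\mu = \lambda - \sum_\alpha n_\alpha\alpha$ with integers $n_\alpha \geq 0$. The weight decomposition is defined over $\bQ$, so the non-zero weight components of lattice vectors have length bounded away from zero. Consequently, if $w_Q$ has a non-zero component of weight $\mu$, then for each simple root $\alpha$ we have
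\begin{equation}\label{eq:siegel}
|w_Q|_x \geq c\, a^{-\mu} \geq c'\, a^{-\lambda}(a^{\alpha})^{n_\alpha},
\end{equation}
with uniform constants $c, c'>0$. Since $|w_{Q_0}|_x \asymp a^{-\lambda}$, we obtain $\mathsf{m}(x) \asymp a^{-\lambda}$. This proves (i).

If $\mathsf{m}(x)$ is small, then $a^\alpha$ is large for some simple root $\alpha$. By \eqref{eq:siegel}, a vector $w_Q$ with $|w_Q|_x \leq 2\mathsf{m}(x)$ then involves only weights with $n_\alpha=0$. Let $T$ be the element of the Lie algebra of $A$ which is killed by the simple roots other than $\alpha$ and has $\lambda(T)=1$. Then $Tw_Q=w_Q$.

Let $P \supset Q_0$ be the maximal parabolic subgroup for which $\fn_P$ is the sum of the positive eigenspaces of $\ad T$. Since $w_Q$ is an eigenvector of $T$, the subspace $\fn_Q$ is preserved by $\ad T$. The trace of $\ad T$ on it is $\lambda(T)$, which is the sum of all the positive eigenvalues of $\ad T$. This forces $\fn_P \subset \fn_Q$.
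\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Choose a smooth function $\psi : \bR \to [0,\infty)$ which vanishes on $[\log 2, \infty)$, has $\psi'<0$ on $(-\infty, \log 2)$, and has $\psi(0)=1$. Define $h(x)$ by the equation
\begin{equation}\label{eq:h}
\sum_Q \psi\big(\phi_Q(x) + h(x)\big) = 1.
\end{equation}
The sum is locally finite, and it is strictly decreasing in $h$ wherever it is positive. So there is a unique solution, which satisfies
$$-\log \mathsf{m} \leq h < -\log \mathsf{m} + \log 2.$$
It is $\Gamma$-invariant, and it is smooth by the implicit function theorem. It is proper and bounded below on $\Gamma\backslash X$ by Lemma \ref{lem:short}(i).

Only those $Q$ with $|w_Q|_x \leq 2\mathsf{m}(x)$ contribute to \eqref{eq:h} or its derivatives at $x$. Differentiating gives
$$dh_x = -\sum_Q c_Q\, d\phi_Q, \qquad c_Q \geq 0, \quad \sum_Q c_Q = 1,$$
where the sum is over these $Q$. Suppose that $h(x)$ is large, and take $P$ and $T$ from Lemma \ref{lem:short}(ii). Along the Killing field of $T$, each contributing $\phi_Q$ has derivative $-1$. So $dh_x \neq 0$.

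Let $S_x = \{N - \theta_xN : N \in \fn_P\}$. This is the space of values at $x$ of the Killing fields from $\fn_P$, and it has the same dimension as $\fn_P$. Since $\fn_P \subset \fn_Q$ kills $w_Q$, each contributing $d\phi_Q$ vanishes on $S_x$, and hence so does $dh_x$. Differentiating \eqref{eq:h} twice therefore gives
$$\Hess h = -\sum_Q c_Q \Hess \phi_Q \quad \text{on } S_x.$$
Let $0 \neq N \in \fn_P$. The element $\theta_xN$ pairs non-trivially with $N$ under the Killing form, whereas the Lie algebra of $Q$ is orthogonal to $\fn_Q$. So $N - \theta_xN$ does not lie in the Lie algebra of $Q$, which is the stabiliser of the line $\bR w_Q$. By \eqref{eq:hess}, each $\Hess \phi_Q$ in the sum is positive definite on $S_x$.

It remains to check that $\dim \fn_P \geq r$. Since $P$ is proper and defined over $\bQ$, and $\bG$ is almost $\bQ$-simple, $\fn_P \cap \fg_i$ is the nilradical of a proper parabolic subalgebra of $\fg_i$ for every $i$. The restricted root system of $\fg_i$ is irreducible, so the roots occurring in this nilradical span $\fa_i^*$. Hence its dimension is at least $\dim \fa_i$. Summing over $i$ gives the claim.
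\end{proof}

\section{Proofs of the main theorems}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:A}]
As a $\Gamma$-module, $C^\infty(\bT) = \bC \oplus \cS$, where $\cS$ is the space of functions of mean zero. We must show that $H^k(\Gamma; \cS \otimes V)=0$ for $k<r$. Restriction to a subgroup of finite index is injective on cohomology with coefficients in a complex vector space. So we may assume that $\Gamma$ is torsion-free and contained in $G$.

Suppose first that $\Gamma \backslash X$ is not compact. With $h$ and $t_0$ as in Proposition \ref{prop:core}, put
$$X_0 = \{h \leq t_0+1\}, \qquad B = \Gamma \backslash X_0.$$
Then $B$ is a compact manifold with boundary. It is a deformation retract of $\Gamma \backslash X$, because $h$ is proper and has no critical values in $[t_0,\infty)$. So $B$ is a $K(\Gamma,1)$.

Choose a smooth function $\chi : \bR \to \bR$ which vanishes on $(-\infty,t_0]$ and has $\chi'>0$ on $(t_0,\infty)$. For $v \in \Lambda \setminus 0$, put
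$$f_v = \Phi_v - \chi \circ h : X_0 \lra \bR.$$
The $d\Phi_v$ are uniformly bounded. By taking $\chi'(t_0+1)$ large, we may therefore arrange that $df_v(\nu) \geq 1$ along $\partial X_0$ for all $v$. If instead $\Gamma \backslash X$ is compact, we simply put $X_0=X$, $B = \Gamma\backslash X$ and $f_v=\Phi_v$.

In both cases, let
$$Y = \Gamma \backslash \big(X_0 \times (\Lambda \setminus 0)\big) \lra B, \qquad f[x,v] = f_v(x).$$
By \eqref{eq:compare}, the function $f$ is proper and bounded below. We add a constant to make it non-negative.

We claim that $f$ is $r$-admissible. Conditions (i) and (iii) of Definition \ref{def:admissible} are clear. For condition (ii), note that $\Hess f_v$ depends on $v$ only through the point $([v],[p_1v],\ldots,[p_lv])$ of the compact space
$$\Pi = \bP(E) \times \prod_i \bP(E_i).$$
The formula for $\Hess f_v$ makes sense for every point of $\Pi$, and we consider them all. At points where $h \leq t_0$, and everywhere in the compact case, the Hessian is positive definite on an $r$-dimensional subspace by Lemma \ref{lem:rank} and \eqref{eq:hess}. At a point $x$ with $h(x)>t_0$, the form $dh$ vanishes on $S_x$. So the restriction of the Hessian to $S_x$ is
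$$\Hess \Phi_v - \chi'(h)\Hess h,$$
which is positive definite by Proposition \ref{prop:core} and \eqref{eq:hess}. The $r$th largest eigenvalue of the Hessian is thus a positive continuous function on the compact space $\Gamma \backslash (X_0 \times \Pi)$. It is therefore bounded below by some $\rho>0$, which proves the claim.

Fourier series identify $\cS$ with the space of rapidly decreasing functions on $\Lambda \setminus 0$. An element $\gamma$ sends the character $v$ to a multiple of the character $\gamma v$ by a scalar of modulus one. These scalars define a flat unitary line bundle on $Y$. Let $\cV$ be its tensor product with the flat bundle associated to $V$. The cohomology $H^*(\Gamma; \cS \otimes V)$ is computed by the simplicial cochain complex
$$\Hom_\Gamma(C_*(X_0), \cS \otimes V).$$
There are finitely many orbits of simplices in $X_0$, so \eqref{eq:compare} identifies this complex with the complex $C^*_\infty$ of Section \ref{sec:vanishing}. Theorem \ref{thm:vanishing} completes the proof.
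\end{proof}

\begin{remark}
The number $r$ entered only as a lower bound for the rank of the Hessian in Lemma \ref{lem:rank} and for $\dim \fn_P$. For $\Sp_{2g}$ with its defining representation, both are at least $2g-1$: we have $\fp_xv = E$ for every $v \neq 0$, and the smallest unipotent radical has dimension $2g-1$. In this case Theorem \ref{thm:A} therefore holds for all $k \leq 2g-2$.
\end{remark}

To prove Theorem \ref{thm:C} we apply the vanishing theorem row by row in the spectral sequence of the Torelli extension. Ebert and Randal-Williams \cite{ERW} use Borel's vanishing theorem in the same way.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\cI_g$ be the kernel of the surjection $\Mod_g \to \Sp_{2g}(\bZ)$. Gaifullin \cite{Gaifullin} has proved that $H_q(\cI_g;\bZ)$ is finitely generated for $q \leq g-2$. The group $\cI_g$ acts trivially on $J_g = H^1(\Sigma_g;\bR)/H^1(\Sigma_g;\bZ)$ and on $V$. Let $\cS \subset C^\infty(J_g)$ be the functions of mean zero. For $q \leq g-2$, the Hochschild--Serre spectral sequence for $H^*(\Mod_g; \cS \otimes V)$ has
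$$E_2^{p,q} = H^p\big(\Sp_{2g}(\bZ);\, \cS \otimes V \otimes H^q(\cI_g;\bC)\big).$$
The representation $V \otimes H^q(\cI_g;\bC)$ is finite-dimensional, so this group vanishes for $p<g$ by Theorem \ref{thm:A}. Hence $H^k(\Mod_g;\cS \otimes V)=0$ for $k \leq g-2$.
\end{proof}

\section{The first non-vanishing degree}\label{sec:sharp}

In this last section we construct the classes of Theorem \ref{thm:B}. They are dual to a family of submanifolds of the symmetric space, and are detected on a unipotent subgroup.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Restriction to a subgroup of finite index is injective, so we may take $\Gamma = \SL_n(\bZ) = \SL(\Lambda)$. We regard $X$ as the space of inner products of determinant one on $E = \Lambda \otimes \bR$, and fix an orientation of $E$.

For a primitive covector $\ell \in \Lambda^*$, let $y_\ell(x)$ be the shortest vector, for the inner product $x$, in the affine hyperplane $\{\ell=1\} \subset E$. This defines a submersion $y_\ell : X \to \{\ell=1\}$. For $v \in \Lambda$ with $\ell(v)=1$, put
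$$Z_{v,\ell} = y_\ell^{-1}(v) = \{x \in X : |v|_x|\ell|_x = 1\}.$$
This is a closed submanifold of codimension $n-1$. It is co-oriented by the natural orientation of the hyperplane $\{\ell=1\}$, and $\Gamma$ permutes the $Z_{v,\ell}$ preserving co-orientations. The second description shows that each compact subset of $X$ meets only finitely many of them.

Consider the smooth singular simplices in $X$ which, together with all their faces, are transverse to every $Z_{v,\ell}$. They span a resolution of $\bC$ by $\bC\Gamma$-modules. These modules are projective, because stabilisers are finite. For $m \geq 1$ and an $(n-1)$-simplex $\sigma$ of this kind, put
$$c_m(\sigma) = \sum_{(v,\ell)} (\sigma \cdot Z_{v,\ell})\, e_{mv} \in C^\infty(\bT^n).$$
Here $\sigma \cdot Z_{v,\ell}$ is the intersection number, and $e_{mv}$ is the character $mv$. The sum is finite, and $c_m$ is a $\Gamma$-equivariant cocycle.

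Fix a primitive covector $\ell_0$. For a subring $R \subset \bR$, let $U(R)$ be the group of transvections $u \mapsto u + \ell_0(u)z$ with $z \in \ker\ell_0 \cap (\Lambda \otimes R)$. Thus $U(\bZ) \cong \bZ^{n-1}$ is a subgroup of $\Gamma$. For $m \geq 1$, the functional
$$L_m(\varphi) = \sum_{v \in \Lambda,\ \ell_0(v)=1} \hat\varphi(mv)$$
on $C^\infty(\bT^n)$ is $U(\bZ)$-invariant. It therefore induces a map
$$L_m : H^{n-1}(\Gamma; C^\infty(\bT^n)) \lra H^{n-1}(U(\bZ);\bC) \cong \bC.$$
All the vectors $v$ occurring above are primitive, so $L_m(c_{m'})=0$ for $m \neq m'$. The number $L_m(c_m)$ is the intersection number of the torus $U(\bZ)\backslash U(\bR)x_1$, for any $x_1 \in X$, with the family of those $Z_{v,\ell}$ for which $\ell_0(v)=1$.

Choose $x_1$ so that its restriction to $\ker \ell_0$ is very small. This restriction and $|\ell_0|_x$ are constant on the orbit $U(\bR)x_1$. So at every point $x$ of the orbit, $\pm\ell_0$ are the only non-zero elements of $\Lambda^*$ of length at most $|\ell_0|_x$. If such a point $x$ lies on $Z_{v,\ell}$ with $\ell_0(v)=1$, then
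$$|\ell|_x = |v|_x^{-1} \leq |\ell_0|_x,$$
and so $\ell=\ell_0$.

The map $y_{\ell_0}$ is an equivariant diffeomorphism from the orbit to the hyperplane $\{\ell_0=1\}$, and $U(\bZ)$ acts simply transitively on the lattice points of this hyperplane. Hence the torus meets the family in exactly one point, and does so transversally. Thus $L_m(c_m)=\pm1$, and the classes $c_1, c_2, \ldots$ are linearly independent.
\end{proof}

\end{document}
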